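\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}[1]{\big\langle #1\big\rangle}

\begin{document}
\title[Nahm Sums for the Inverse Cartan Matrix of Type $D_r$]
{A Short Proof of the Nahm Sum Identities for the Inverse Cartan Matrix of Type $D_r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{C}(D_r)$ be the Cartan matrix of type $D_r$, where $r\geq 3$.
L.~Wang and S.~Wang evaluated $\lfloor (r+4)/2\rfloor$ Nahm sums with matrix
$\mathcal{C}(D_r)^{-1}$ and deduced their modularity. One of their identities
had been conjectured by Sun and Wang. We give a short proof of all these
identities. When the summation indices run over $\frac12\Z$, every product side
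comes from one sequence with two reflection symmetries. Besides these
symmetries, the identities need only the $q$-Chu--Vandermonde sum and the Jacobi
triple product identity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The model for all the identities in this paper is the pair of Rogers--Ramanujan
identities \cite{Rogers}
\begin{align}\label{RR}
\sum_{n\geq 0}\frac{q^{n^2}}{(q)_n}=\frac{J_{2,5}}{(q)_\infty},\qquad
\sum_{n\geq 0}\frac{q^{n^2+n}}{(q)_n}=\frac{J_{1,5}}{(q)_\infty}.
\end{align}
Our notation is as follows. We fix $\tau$ in the upper half plane and put
$q^x=e^{2\pi i\tau x}$. For $n\in\Z_{\geq0}\cup\{\infty\}$, $a\in\mathbb{Q}$ and
$M>0$ we write
\begin{align*}
(x)_n=(x;q)_n:=\prod_{0\leq i<n}(1-xq^i),\qquad
J_{a,M}:=(q^a;q^M)_\infty(q^{M-a};q^M)_\infty(q^M;q^M)_\infty.
\end{align*}

The series in \eqref{RR} are rank one instances of the Nahm sum
\begin{align*}
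f_{A,B,C}(q):=\sum_{n\in\Z_{\geq0}^r}
\frac{q^{\frac12n^{\mathrm T}An+n^{\mathrm T}B+C}}{(q)_{n_1}\cdots(q)_{n_r}},
\end{align*}
in which $A$ is a rational positive definite $r\times r$ matrix,
$B\in\mathbb{Q}^r$ and $C\in\mathbb{Q}$. Nahm \cite{Nahm} asked for which triples
this sum is modular, and Zagier \cite{Zagier} answered the question in rank one.

Many examples come from pairs $(X,Y)$ of Dynkin diagrams of type ADET. A folklore
conjecture (see \cite{SW}) predicts modularity, with an explicit $C$, when $B=0$
and $A=\mathcal{C}(X)\otimes\mathcal{C}(Y)^{-1}$, where $\mathcal{C}$ stands for
the Cartan matrix. Identities of Andrews \cite{Andrews1974}, Stembridge
\cite{Stembridge} and Warnaar \cite{Warnaar} settle the pairs $(A_1,T_r)$,
$(T_1,T_r)$ and $(A_1,D_r)$, respectively, and Milas \cite{Milas} has recently
treated $(D_r,T_1)$.

We are concerned with $(T_1,D_r)$ for $r\geq3$. Thus $A=\mathcal{C}(D_r)^{-1}$,
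where $\mathcal{C}(D_r)$ is the Gram matrix of the simple roots
\begin{align}\label{roots}
e_1-e_2,\quad e_2-e_3,\quad\dots,\quad e_{r-1}-e_r,\quad e_{r-1}+e_r .
\end{align}
Sun and Wang \cite{SW} conjectured a three-term product formula for the sum with
$B=0$, and predicted $r-1$ modular companions. L.~Wang and S.~Wang \cite{WW}
obtained that formula, which is the case $\lambda=0$ below, together with part of
the predicted companions. Their results are the following two theorems.

\begin{theorem}[{\cite[Theorem 1.1]{WW}}]\label{thm-1}
Let $r\geq3$, let $\lambda$ be an integer with $0\leq\lambda\leq r/2$, and define
$B_\lambda\in\mathbb{Q}^r$ by
\begin{align*}
n^{\mathrm T}B_\lambda=\sum_{\ell=r-2\lambda+1}^{r-2}
\Big\lfloor\frac{\ell+2\lambda+1-r}{2}\Big\rfloor n_\ell
+\frac{\lambda}{2}(n_{r-1}+n_r).
\end{align*}
Then
\begin{equation}\label{id-1}
\begin{split}
f_{\mathcal{C}(D_r)^{-1},B_\lambda,0}(q)
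&=\frac{(-q^{1/2})_\infty}{(q)_\infty}
\Big(J_{2r+2\lambda+\frac12,4r+2}-q^{\frac{r+1}{2}-\lambda}J_{2\lambda-\frac12,4r+2}\Big)\\
&\qquad+2q^{\frac{r+4\lambda}{8}}\frac{(-q)_\infty}{(q)_\infty}J_{r+1-2\lambda,4r+2},
\end{split}
\end{equation}
and $f_{\mathcal{C}(D_r)^{-1},B_\lambda,C_\lambda}(q)$ is modular for
$C_\lambda=\frac{8\lambda^2-4\lambda-r}{8(2r+1)}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{WW}}]\label{thm-2}
Define $B^{(0)}\in\mathbb{Q}^{2k}$ $(k\geq2)$ and $B^{(1)}\in\mathbb{Q}^{2k+1}$
$(k\geq1)$ by
\begin{align*}
n^{\mathrm T}B^{(0)}&=\tfrac12(n_1+n_3+\cdots+n_{2k-3})+\tfrac12n_{2k},\\
n^{\mathrm T}B^{(1)}&=-\tfrac12(n_1+n_3+\cdots+n_{2k-1})+\tfrac14(n_{2k}-n_{2k+1}).
\end{align*}
Then
\begin{align}
f_{\mathcal{C}(D_{2k})^{-1},B^{(0)},0}(q)
&=\frac{(-q)_\infty}{(q)_\infty}J_{4k+1,8k+2}
+q^{\frac k4}\frac{(-q^{1/2})_\infty}{(q)_\infty}J_{2k+\frac12,8k+2},\label{id-even}\\
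f_{\mathcal{C}(D_{2k+1})^{-1},B^{(1)},0}(q)
&=2\frac{(-q)_\infty}{(q)_\infty}J_{4k+2,8k+6}\nonumber\\
&\quad+q^{\frac{2k-1}{8}}\frac{(-q^{1/2})_\infty}{(q)_\infty}
\Big(J_{2k+\frac52,8k+6}+q^{\frac12}J_{2k+\frac12,8k+6}\Big).\label{id-odd}
\end{align}
The sums $f_{\mathcal{C}(D_{2k+i})^{-1},B^{(i)},C^{(i)}}(q)$ $(i=0,1)$ are modular
for $C^{(0)}=0$ and $C^{(1)}=\frac{1}{4(4k+3)}$.
\end{theorem}

The only earlier proof known to us is the one in \cite{WW}. There Theorem
\ref{thm-1} takes four computations, according to the parity of $n_{r-1}+n_r$ and
to whether $2\lambda=r$. They start from two Bailey pairs of Slater \cite{Slater},
use five transformations from \cite{BIS}, and raise and lower the parameter of the
pairs. Theorem \ref{thm-2} takes four more computations and two more of Slater's
pairs.

Here we prove Theorem \ref{thm-1} by one induction, valid for both parities and
all $\lambda$, with no change of parameter and no appeal to tables of Bailey
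pairs. The main point is to use the following sequence, indexed by
$j\in\frac12\Z$:
\begin{align}\label{c-defn}
c_j:=\begin{cases}
(-q^{1/2})_\infty\,(-q^{1/2})^{j(j-1)/2}, & j\in\Z,\\
2(-q)_\infty\,(-q)^{m^2}, & j=2m+\frac12,\ m\in\Z,\\
0, & j=2m-\frac12,\ m\in\Z.
\end{cases}
\end{align}
The reflections $j\mapsto1-j$ and $j\mapsto-1-j$ preserve each of these three
sets of indices, and act on the second by $m\mapsto-m$ and $m\mapsto-1-m$. Hence
\begin{align}\label{c-sym}
c_{1-j}=c_j,\qquad c_{-1-j}=-q^{j+\frac12}c_j .
\end{align}
The two symmetries together start the induction, and the second one accounts for
the vector $B_\lambda$. The same sequence gives Theorem \ref{thm-2}, whose product
sides turn out to be monomial multiples of the product side of \eqref{id-1} at
$\lambda=-\lfloor r/2\rfloor$.

The iteration itself is still a Bailey chain, in the bilateral form that goes
back to Paule \cite{Paule}. Our change of variables and the evaluation of the
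innermost sum are adapted from \cite{WW-old,WW}. Section \ref{sec-pre} contains
three lemmas, each with a note on its antecedents, and Section \ref{sec-proof}
deduces the theorems.

\section{Preliminaries}\label{sec-pre}

We quote two classical identities. The first is the Jacobi triple product
identity \cite[(II.28)]{GR}:
\begin{align}\label{jtp}
J_{a,M}=\sum_{m\in\Z}(-1)^mq^{M\binom m2+am}.
\end{align}
The second is the $q$-Chu--Vandermonde sum \cite[(II.7)]{GR},
${}_2\phi_1(x,q^{-n};xy;q,yq^n)=(y)_n/(xy)_n$, which we write as a polynomial
identity in $x$ and $y$:
\begin{align}\label{chu}
\sum_{i=0}^n\frac{(-y)^iq^{\binom i2}(x)_i\,(xyq^i)_{n-i}}{(q)_i(q)_{n-i}}
=\frac{(y)_n}{(q)_n}.
\end{align}

From now on, \emph{$j$, $s$ and $N$ range over $\frac12\Z$, and $1/(q)_n$ means
$0$ unless $n\in\Z_{\geq0}$}. With this convention,
\begin{align}\label{shift}
\frac{1-q^n}{(q)_n}=\frac{1}{(q)_{n-1}}\qquad\text{for all } n\in\tfrac12\Z.
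\end{align}
For a sequence $(a_j)$, a real number $\delta$ and a function $F(s)$ vanishing
for $s<0$, we define
\begin{align*}
\br{a_j}_s:=\sum_j\frac{a_j}{(q)_{s-j}(q)_{s+j}},\qquad
(T_\delta F)(N):=\sum_s\frac{q^{s^2/2+\delta s}}{(q)_{N-s}}F(s).
\end{align*}
Both sums are finite, and both vanish at negative arguments. Finally, let
$P(x):=(-q^{x+1/2})_\infty$, which is nonzero for all real $x$.

The first lemma is a bilateral version of a limiting case of Bailey's lemma
\cite{Andrews1984,Paule}. Theorem \ref{thm-1} uses it only for $\delta=0$, when it
says that $T_0$ multiplies $a_j$ by $q^{j^2/2}$.

\begin{lemma}\label{lem-step}
If $F(s)=\br{a_j}_s/P(s-\delta)$, then
\begin{align*}
(T_\delta F)(N)=\frac{1}{P(N+\delta)}
\Big\langle\frac{P(j+\delta)}{P(j-\delta)}\,q^{j^2/2+\delta j}a_j\Big\rangle_N .
\end{align*}
\end{lemma}

\begin{proof}
Comparing the coefficients of $a_j$, we have to show that
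\begin{align*}
\sum_s\frac{q^{s^2/2+\delta s}}{(q)_{N-s}(q)_{s-j}(q)_{s+j}}\,
\frac{P(j-\delta)}{P(s-\delta)}
=\frac{q^{j^2/2+\delta j}}{(q)_{N-j}(q)_{N+j}}\,\frac{P(j+\delta)}{P(N+\delta)}.
\end{align*}
Both sides vanish unless $N\pm j\in\Z_{\geq0}$. In that case put $n=N-j$, $i=s-j$,
$x=-q^{j-\delta+1/2}$ and $y=-q^{j+\delta+1/2}$. The two quotients of values of
$P$ are $(x)_i$ and $(y)_n$. Moreover,
\begin{align*}
q^{s^2/2+\delta s}=q^{j^2/2+\delta j}(-y)^iq^{\binom i2},\qquad
\frac1{(q)_{s+j}}=\frac{(xyq^i)_{n-i}}{(q)_{N+j}}\quad\text{(by \eqref{shift})}.
\end{align*}
So the required identity is \eqref{chu}.
\end{proof}

The second lemma moves a factor $q^s$ inside the bracket. Devices of this kind
are known from proofs of the Andrews--Gordon identities; see \cite{Paule},
\cite[Section 3]{ASW} and the two key lemmas of \cite{DJK}.

\begin{lemma}\label{lem-reflect}
If $a_j=c_jq^{j^2/2+\mu(j^2+j)}$ with $\mu\in\Z$, then
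$q^s\br{a_j}_s=\br{q^ja_j}_s$.
\end{lemma}

\begin{proof}
By \eqref{shift},
\begin{align*}
\br{q^ja_j}_s-q^s\br{a_j}_s=\sum_j\frac{q^ja_j}{(q)_{s-j-1}(q)_{s+j}}.
\end{align*}
From \eqref{c-sym} we have $a_{-1-j}=-q^{2j+1}a_j$. Thus the summand changes sign
under $j\mapsto-1-j$, and the sum is zero.
\end{proof}

The innermost sum in our Nahm sums will be
\begin{align*}
G_\delta(s):=\br{q^{j^2/2+\delta j}}_s=G_{-\delta}(s).
\end{align*}
The third lemma puts it in the form required by Lemma \ref{lem-step}. It unifies
the four pairs of Slater \cite{Slater} quoted in \cite{WW}, and we prove it
directly. Again, Theorem \ref{thm-1} needs only $\delta=0$.

\begin{lemma}\label{lem-start}
For $\delta\in\{0,\frac12\}$ we have
\begin{align}\label{start}
P(s-\delta)\,G_\delta(s)=\br{c_{j+\delta}\,q^{j^2/2+\delta j}}_s .
\end{align}
\end{lemma}

\begin{proof}
Both sides vanish for $s<0$. They agree at $s=0$ and $s=\frac12$, because
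$c_0=c_1=P(0)$, $c_{1/2}=P(-\frac12)=2P(\frac12)$ and $c_{-1/2}=0$. It is therefore
enough to show that both satisfy
\begin{align}\label{rec}
(1-q^{2s-1})(1-q^{2s})\,Y(s)=(1+q^{s+\delta-\frac12})\,Y(s-1)\qquad(s\geq1).
\end{align}

Put $j=s-i$ in $G_\delta(s)$ and apply \eqref{chu} with $n=2s$, $x=0$ and
$y=-q^{1/2-s-\delta}$. The left side of \eqref{start} becomes
$q^{s^2/2+\delta s}P(-s-\delta)/(q)_{2s}$, which satisfies \eqref{rec}.

Denote the right side by $H_\delta(s)$, and let
\begin{align*}
u_j:=c_jq^{j^2/2},\qquad K(s):=\sum_j\frac{u_j}{(q)_{s-j}(q)_{s+j-1}},
\end{align*}
so that $H_0(s)=\br{u_j}_s$ and $H_{1/2}(s)=q^{-1/8}K(s+\frac12)$. By \eqref{shift}
and Lemma \ref{lem-reflect} with $\mu=0$,
\begin{align}\label{half-1}
K(s)=\br{u_j}_s-q^s\br{q^ju_j}_s=(1-q^{2s})H_0(s).
\end{align}
The first symmetry in \eqref{c-sym} gives $q^{s-j}u_j=q^{s-1/2}u_{1-j}$, and the
denominator in $K(s)$ is invariant under $j\mapsto1-j$. Hence
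\begin{align}\label{half-2}
H_0(s-1)=\sum_j\frac{(1-q^{s-j})u_j}{(q)_{s-j}(q)_{s+j-1}}=(1-q^{s-\frac12})K(s).
\end{align}
Combining \eqref{half-1} and \eqref{half-2} in the two possible orders, we get
\begin{align*}
H_0(s-1)&=(1-q^{s-\frac12})(1-q^{2s})H_0(s),\\
H_{1/2}(s-1)&=(1-q^{2s-1})(1-q^s)H_{1/2}(s).
\end{align*}
After multiplication by $1+q^{s+\delta-1/2}$, these are the cases $\delta=0$ and
$\delta=\frac12$ of \eqref{rec}.
\end{proof}

\section{Proofs of the theorems}\label{sec-proof}

We begin with the product sides. For any $\lambda\in\Z$, let $R_{r,\lambda}$ be the
right side of \eqref{id-1}, and put $M=4r+2$. For $j=2m$, $j=2m-1$ and
$j=\frac12-2m$, the term $c_jq^{rj^2/2+\lambda j}$ equals $(-1)^mq^{M\binom m2}$
times
\begin{align*}
P(0)\,q^{(2r+2\lambda+\frac12)m},\qquad
-P(0)\,q^{\frac{r+1}2-\lambda+(2\lambda-\frac12)m},\qquad
2P(\tfrac12)\,q^{\frac{r+4\lambda}8+(r+1-2\lambda)m},
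\end{align*}
respectively, and it vanishes for all other $j$. So \eqref{jtp} gives
\begin{align}\label{theta}
R_{r,\lambda}=\frac1{(q)_\infty}\sum_jc_j\,q^{rj^2/2+\lambda j}.
\end{align}
Since $J_{-a,M}=-q^{-a}J_{a,M}$, the right sides of \eqref{id-even} and
\eqref{id-odd} are
\begin{align}\label{negative}
\tfrac12q^{\frac k4}R_{2k,-k}\qquad\text{and}\qquad q^{\frac{2k-1}8}R_{2k+1,-k}.
\end{align}

As in \cite{WW}, modularity can be read off from the products. The theta series
$q^{(M-2a)^2/(8M)}J_{a,M}$ has weight $\frac12$, and the eta quotients
\begin{align*}
q^{-\frac1{16}}\frac{(-q^{1/2})_\infty}{(q)_\infty}
=\frac{\eta(\tau)}{\eta(\tau/2)\eta(2\tau)},\qquad
\frac{(-q)_\infty}{(q)_\infty}=\frac{\eta(2\tau)}{\eta(\tau)^2}
\end{align*}
have weight $-\frac12$. For the three values of $a$ in \eqref{id-1}, the number
$(M-2a)^2/(8M)-C_\lambda$ equals $\frac1{16}$, $\frac1{16}+\frac{r+1}2-\lambda$ and
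$\frac{r+4\lambda}8$. Thus $q^{C_\lambda}R_{r,\lambda}$ is modular of weight zero
for every $\lambda\in\Z$. We also have $C_{-k}=C^{(0)}+\frac k4$ for $r=2k$, and
$C_{-k}=C^{(1)}+\frac{2k-1}8$ for $r=2k+1$. So only the three identities remain to
be proved.

On the sum sides we substitute
\begin{align*}
n_i=s_i-s_{i+1}\quad(1\leq i\leq r-1),\qquad n_r=s_{r-1}+s_r,
\end{align*}
that is, $s_i=n_i+\cdots+n_{r-2}+\frac12(n_{r-1}+n_r)$ for $i<r$ and
$s_r=\frac12(n_r-n_{r-1})$. The matrix $E$ of this substitution has the roots
\eqref{roots} as its rows. Hence $\mathcal{C}(D_r)=EE^{\mathrm T}$ and
$n^{\mathrm T}\mathcal{C}(D_r)^{-1}n=s_1^2+\cdots+s_r^2$. Writing
$n^{\mathrm T}B=b_1s_1+\cdots+b_rs_r$, we obtain
\begin{align}\label{sum-s}
f_{\mathcal{C}(D_r)^{-1},B,0}(q)=\sum_{s_1,\dots,s_r\in\frac12\Z}
\frac{q^{\sum_i(s_i^2/2+b_is_i)}}
{(q)_{s_1-s_2}\cdots(q)_{s_{r-1}-s_r}(q)_{s_{r-1}+s_r}}.
\end{align}
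If we insert the factor $1/(q)_{N-s_1}$, this sum becomes $F(N)$, where
\begin{align*}
F:=T_{b_1}T_{b_2}\cdots T_{b_{r-1}}G_{b_r}.
\end{align*}
We claim that, whenever $\sum_j|a_j|<\infty$,
\begin{align}\label{limit}
F(N)=\frac{\br{a_j}_N}{P(N+\delta)}\ \text{ for all }N
\quad\Longrightarrow\quad
f_{\mathcal{C}(D_r)^{-1},B,0}(q)=\frac1{(q)_\infty}\sum_ja_j .
\end{align}
Indeed, let $N\to\infty$ in $F(N)+F(N+\frac12)$. For large $N$, each fixed $s_1$ or
$j$ contributes to exactly one of the two terms, and $P(N+\delta)\to1$. So the
limit equals both $f_{\mathcal{C}(D_r)^{-1},B,0}(q)/(q)_\infty$ and
$\sum_ja_j/(q)_\infty^2$. Taking it termwise is legitimate, since $1/(q)_n$ is
bounded and \eqref{sum-s} converges absolutely.

\begin{proof}[Proof of Theorem \ref{thm-1}]
Comparing the coefficients of each $n_\ell$, we see that
\begin{align*}
n^{\mathrm T}B_\lambda=s_{r-1}+s_{r-3}+\cdots+s_{r-2\lambda+1}.
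\end{align*}
Thus $b_{r-i}=1$ for odd $i<2\lambda$, and $b_{r-i}=0$ otherwise. Let $F_1=G_0$ and
$F_{i+1}=T_{b_{r-i}}F_i$, so that $F=F_r$. Put
$\mu_i=\min(\lambda,\lfloor i/2\rfloor)$, so that $\mu_{i+1}=\mu_i+b_{r-i}$. We
show by induction that
\begin{align}\label{induction}
F_i(s)=\frac{\br{c_j\,q^{ij^2/2+\mu_ij}}_s}{P(s)}\qquad(1\leq i\leq r).
\end{align}

The case $i=1$ is Lemma \ref{lem-start}. Assume \eqref{induction} for some $i<r$.
If $b_{r-i}=0$, then Lemma \ref{lem-step} with $\delta=0$ gives it for $i+1$. If
$b_{r-i}=1$, then $i=2\mu_i+1$, and the sequence in the bracket is
$c_jq^{j^2/2+\mu_i(j^2+j)}$. The operator $T_1$ is multiplication by $q^s$ followed
by $T_0$. By Lemmas \ref{lem-reflect} and \ref{lem-step}, these two operations
multiply the sequence by $q^j$ and then by $q^{j^2/2}$. This completes the
induction.

Since $\mu_r=\lambda$, the case $i=r$ of \eqref{induction}, together with
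\eqref{limit} and \eqref{theta}, gives \eqref{id-1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
For both vectors we have
\begin{align*}
n^{\mathrm T}B=\tfrac12\big(s_{r-1}-s_{r-2}+\cdots+(-1)^rs_1\big)+\tfrac12(-1)^rs_r .
\end{align*}
So $F$ is obtained from $G_{-1/2}=G_{1/2}$ by applying
$T_{1/2},T_{-1/2},T_{1/2},\dots$ in turn, $r-1$ operators in all. By Lemma
\ref{lem-start}, $G_{1/2}(s)=\br{c_{j+1/2}\,q^{(j^2+j)/2}}_s/P(s-\frac12)$. By Lemma
\ref{lem-step}, the operator $T_{1/2}$ multiplies the sequence in the bracket by
$q^{(j^2+j)/2}/(1+q^j)$ and changes the denominator to $P(s+\frac12)$. Then
$T_{-1/2}$ multiplies the sequence by $q^{(j^2-j)/2}(1+q^j)$ and restores the
denominator. Each such pair of steps therefore contributes $q^{j^2}$, and
\eqref{limit} yields
\begin{align*}
(q)_\infty f_{\mathcal{C}(D_{2k+1})^{-1},B^{(1)},0}(q)
&=\sum_jc_{j+\frac12}\,q^{kj^2+(j^2+j)/2},\\
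(q)_\infty f_{\mathcal{C}(D_{2k})^{-1},B^{(0)},0}(q)
&=\sum_jc_{j+\frac12}\,q^{kj^2}\frac{q^j}{1+q^j}
=\frac12\sum_jc_{j+\frac12}\,q^{kj^2}.
\end{align*}
For the last equality we averaged the terms $j$ and $-j$, using
$c_{1/2-j}=c_{1/2+j}$. Now replace $j$ by $j-\frac12$. By \eqref{theta}, the two
Nahm sums equal $q^{(2k-1)/8}R_{2k+1,-k}$ and $\frac12q^{k/4}R_{2k,-k}$. In view of
\eqref{negative}, this proves \eqref{id-odd} and \eqref{id-even}.
\end{proof}

\end{document}
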